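\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cores}{cor}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
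\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\nr}{\mathrm{nr}}

\title{On the Tits indexes of semisimple groups over curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple algebraic group over a field $k$ of characteristic zero, and let $C$ be a curve of genus one whose index is prime to the torsion primes of $G$. We prove that $G$ has the same Tits index over $k(C)$ as over $k$. If $G$ is simply connected, we prove that $G$-torsors which become isomorphic over $k(C)$ are isomorphic. In particular, Springer's theorem holds for orthogonal and symplectic involutions of any Schur index over the function field of a genus one curve of odd index. The statement on Tits indexes fails in genus two.
\end{abstract}

\maketitle

The \emph{Tits index} of a semisimple algebraic group $G$ over a field $k$ says which twisted flag varieties of $G$ have a rational point. The \emph{Tits $p$-indexes}, whose values were listed by De Clercq and Garibaldi \cite{DG}, say which of them have a closed point of degree prime to $p$, and this is the information carried by Chow motives. To recover the former from the latter one has to turn zero-cycles into points. Springer's theorem does this for quadratic forms. Its analogue for orthogonal and symplectic involutions is an old problem, equivalent in the orthogonal case to the conjecture that anisotropy survives generic splitting \cite{Ka}. It was proved for Schur index 2 in \cite{PSS}, and recently by Nokhodkar \cite{No} for Galois extensions of odd degree. The corresponding question for torsors is due to Serre \cite{Se}; for isometry groups it is answered in \cite{BL}. In the other direction, Parimala \cite{Pa} found a twisted flag variety of type $^2\!A_n$ with a zero-cycle of degree one and no rational point.

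Write $S(G)$ for the set of torsion primes of $G$ (Table \ref{primes}). By Bertini's theorem, a twisted flag variety has a zero-cycle of degree prime to $S(G)$ if and only if it has a point over the function field of a smooth projective geometrically connected curve $C$ whose index is prime to $S(G)$. The problem can thus be graded by the genus of $C$, and genus zero is trivial. This article settles genus one for groups of every type, in characteristic zero: \emph{the Tits index does not change from $k$ to $k(C)$, and $H^1(k,G)\to H^1(k(C),G)$ is injective if $G$ is simply connected} (Theorem \ref{main}). Nothing is assumed about the Galois groups of the closed points of $C$. Nokhodkar's theorem, in characteristic zero, follows by letting $C$ degenerate to a polygon (\S\ref{polygons}). In genus two the Tits index can change (Example \ref{genus2}). We do not settle Springer's problem for involutions over arbitrary extensions of odd degree.

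The proof rests on the fact, going back to Atiyah \cite{At} and extended in \cite{La}, \cite{FM}, that a general $G$-bundle of degree zero on a curve of genus one has a maximal torus of automorphisms. This lets us average the fibers of such a bundle along a zero-cycle. We average a one-parameter family of bundles, and we show that the resulting family of forms of $G$ is constant. For this last step we combine Bruhat--Tits theory with the theorem of Raghunathan and Ramanathan, a method used by Gille \cite{Gi01} for Serre's Conjecture II.

\section{Generalities}

\subsection{Conventions \cite{Ti}, \cite[\S2.2]{Se}}
All fields have characteristic zero, and reductive groups are connected. We write $\rk_F G$ for the dimension of a maximal split torus of $G_F$. If $k$ is algebraically closed in $F$, then $G$ and $G_F$ have the same Tits index if and only if $\rk_k G=\rk_F G$. For a $G$-torsor $E$, we write $G^E$ for the twisted group and $\ad E$ for its Lie algebra.

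For a prime $\ell$, a field is \emph{$\ell$-special} if the degrees of its finite extensions are powers of $\ell$. Every field has an $\ell$-special closure, which is a union of extensions of degree prime to $\ell$. Restriction to it is injective on the $\ell$-primary part of abelian Galois cohomology.

Table \ref{primes} gives $S(G)$ for absolutely simple $G$. In general the simply connected cover of $G$ is a product of Weil restrictions of absolutely simple groups $G_i$, and $S(G)$ is the union of the $S(G_i)$.

\begin{table}[hbt]
\begin{tabular}{c|c}
type of $G$ & $S(G)$\\ \hline
$A_n$ & primes dividing $2(n+1)$\\
$B_n$, $C_n$, non-trialitarian $D_n$, $G_2$ & 2\\
trialitarian $D_4$, $F_4$, $E_6$, $E_7$ & 2, 3\\
$E_8$ & 2, 3, 5
\end{tabular}
\caption{Torsion primes}\label{primes}
\end{table}

\subsection{Regular pairs \cite{Ko}, \cite{Ng}}\label{pairs}
Let $G$ be reductive over $k$ with Lie algebra $\g$. Let $\cc$ be the affine variety of regular semisimple conjugacy classes in $\g$. A \emph{regular pair} on a $k$-scheme $Y$ is a $G$-torsor $E$ on $Y$ together with an everywhere regular semisimple section $\xi$ of $\ad E$. It has a \emph{characteristic} $\chi\in\cc(Y)$.

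Centralizers of regular semisimple elements are maximal tori, and they descend to a torus over $\cc$. Denote its fiber at $\chi\in\cc(F)$ by $S_\chi$. The regular pairs of characteristic $\chi$ form a gerbe banded by $S_\chi$. Concretely:
\begin{itemize}
\item the obstruction to the existence of such a pair over $F$ is a class in $H^2(F,S_\chi)$;
\item if $(E,\xi)$ is such a pair over $F$, then $S_\chi$ is the centralizer of $\xi$ in $G^E$, and twisting identifies $H^1(Y,S_\chi)$ with the set of isomorphism classes of such pairs on any $F$-scheme $Y$.
\end{itemize}
We also use Kostant's section \cite[\S2.4]{Ko}:
\begin{equation}\label{kostant}
\text{if $G_F$ is quasi-split, every $\chi\in\cc(F)$ is the class of an element of $\g\otimes F$.}
\end{equation}

\subsection{Groups over $\kappa((t))$ and over $k(s)$ \cite[\S5]{BT2}, \cite{BT3}, \cite{RR}}
Put $F=\kappa((t))$ and $\OO=\kappa[[t]]$, and let $F^\nr$ be the maximal unramified extension of $F$. Let $H$ be a reductive $F$-group that splits over $F^\nr$. By Steinberg's theorem \cite{St}, every torsor under a reductive group over $F^\nr$ is trivial, so this includes all inner forms of groups defined over $\kappa$. The building $\B(H,F)$ is the set of Galois-fixed points of $\B(H,F^\nr)$. Each of its points $y$ defines a smooth parahoric $\OO$-model of $H$. We write $M_y$ for the reductive quotient of its special fiber. We recall four facts.

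\begin{enumerate}
\item[(B1)] Tori of $M_y$ lift to tori of the model, and maximal tori lift to maximal tori of $H$. One has $\rk_F H=\rk_\kappa M_y$. Every point of $\B(H,F)$ can be moved by $H(F)$ into the apartment of a given maximal split torus.
\item[(B2)] Let $\kappa'\supseteq\kappa$ and $F'=\kappa'((t))$. Then $\B(H,F)\subseteq\B(H,F')$, and the formation of $M_y$ commutes with this base change. A split torus that is maximal over both $F$ and $F'$ has the same apartment in the two buildings.
\item[(B3)] If $G$ is reductive over $\kappa$, then $\rk_F G=\rk_\kappa G$ and the map $H^1(\kappa,G)=H^1(\OO,G)\to H^1(F,G)$ is injective. If $G$ is semisimple and simply connected, every coset in $G(F)/G(\OO)$ contains a product of unipotent elements. (For isotropic simple factors this is \cite[Lemme 4.5]{Gi09}. For anisotropic ones $G(F)=G(\OO)$.)
\item[(B4)] Let $G$ be reductive over $k$. If a $G$-torsor over $k(s)$ extends over the completed local ring of every closed point of $\A^1_k$, then it extends to $\A^1_k$, and hence comes from $k$ by \cite{RR}.
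\end{enumerate}

\begin{lem}\label{extend}
Let $G$ be semisimple over $\kappa$, let $E$ be a $G$-torsor over $F$, and put $H=G^E$. Then $E$ extends over $\OO$ in each of the following cases.
\begin{enumerate}
\item $G$ is adjoint and $\dim M_y=\dim G$ for some $y\in\B(H,F)$.
\item For some $F'=\kappa'((t))$, the torsor $E_{F'}$ is trivial and $\rk_F H=\rk_{F'}H$.
\end{enumerate}
\end{lem}

\begin{proof}
A point of $E(F^\nr)$ gives a cocycle. It identifies $\B(H,F^\nr)$ with $\B(G,F^\nr)$, the Galois action being twisted by this cocycle. The group $G(\OO^\nr)$ is the stabilizer of a Galois-fixed vertex $o$ of $\B(G,F^\nr)$. It suffices to find $y\in\B(H,F)$ in the orbit $G(F^\nr)o$. Indeed, we can then choose the point of $E$ so that $y=o$, and the cocycle takes values in $G(\OO^\nr)$.

In case (1), $y$ is hyperspecial, and a split adjoint group is transitive on hyperspecial vertices.

In case (2), $\B(H,F')$ contains a point of $G(F'^{\,\nr})o$ because $E_{F'}$ is trivial. By (B1) and (B2), so does $\B(H,F)$; call it $y$. Use $G(F^\nr)$ to move $y$ into an apartment containing $o$, attached to a split maximal torus $T$. Two points of this apartment that are conjugate under the group are conjugate under the normalizer of $T$. This normalizer acts through $X_*(T)\rtimes W$ over both $F^\nr$ and $F'^{\,\nr}$, where $W$ is the Weyl group. So $y\in G(F^\nr)o$.
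\end{proof}

\subsection{Inessential primes}
The induction passes through the groups $M_y$, so we need a hypothesis that they inherit.

\begin{defn}
A prime $\ell$ is \emph{inessential} for a reductive $k$-group $G$ if, for every $\ell$-special field $F\supseteq k$, the group $G_F$ is quasi-split and $H^1(F,S)=0$ for every maximal torus $S$ of $G_F$.
\end{defn}

In that case $H^1(F,S)$ has no $\ell$-torsion for any field $F\supseteq k$ and any maximal torus $S$ of $G_F$.

\begin{lem}\label{which}
The prime $\ell$ is inessential for $G$ in each of the following cases.
\begin{enumerate}
\item $G$ is absolutely simple, not of type $G_2$, and $\ell\notin S(G)$.
\item $G$ is the identity component of the isometry group of a central simple algebra with involution $(A,\sigma)$, of either kind, and $\ell\nmid 2\ind A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be $\ell$-special. In case (1), $G_F$ has inner type. Let $S$ be a maximal torus of $G_F$, or of the split adjoint group of the same type. Then $X_*(S)\otimes\Z_{(\ell)}$ is the localized coroot lattice, and $\Gal(F)$ acts on it through an $\ell$-subgroup of $W$.

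This module is a direct summand of a permutation module. In type $A_n$ it is a summand of $\Z_{(\ell)}^{n+1}$. In types $B_n$, $C_n$, $D_n$ it is $\Z_{(\ell)}^n$, and the symmetric group contains a Sylow $\ell$-subgroup of $W$. In type $F_4$ the action is trivial. Types $E_6$, $E_7$, $E_8$ reduce to the subsystems $A_5+A_1$, $A_7$, $D_8$, whose lattices have index 2 and whose Weyl groups have index 36, 72, 135. As $H^1(F,S)$ is $\ell$-primary, it vanishes by Hilbert's Theorem 90. By \eqref{kostant}, every torsor under the split adjoint group reduces to a maximal torus, so $G_F$ is split.

In case (2), $G_F$ is a split general linear, special orthogonal or symplectic group. Its maximal tori are quasi-trivial, by the same remark on Sylow subgroups.
\end{proof}

\begin{lem}\label{inherit}
Let $\ell$ be inessential for the reductive $k$-group $G$.
\begin{enumerate}
\item $\ell$ is inessential for $G^E$, for every $G$-torsor $E$ over an extension of $k$.
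\item If $G$ has a maximal torus $S$ split by a Galois extension of $\ell$-power degree, then $G$ is quasi-split.
\item If $k=\kappa((t))$ and $G$ splits over $k^\nr$, then $\ell$ is inessential for each $M_y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over an $\ell$-special field, $E$ reduces to a maximal torus of $G$ by \eqref{kostant}, so it is trivial.

(2) Let $G_0$ be the quasi-split inner form of $G$ and $Z$ its center. Then $G$ is the twist of $G_0$ by a torsor $E$ under $G_0/Z$. Apply \eqref{kostant} to a regular element of the Lie algebra of $S/Z$. We get an embedding of $S$ in $G_0$ such that $E$ comes from some $u\in H^1(k,S/Z)$. This group is $\ell$-primary, so the image of $u$ in $H^2(k,Z)$ is $\ell$-primary. The image vanishes over an $\ell$-special closure, where $G$ is quasi-split and $E$ is therefore trivial. Hence it is zero, and $u$ lifts to $H^1(k,S)$. This last group is $\ell$-primary and has no $\ell$-torsion, so $u=0$.

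(3) By (B2) we may assume that $\kappa$ is $\ell$-special and check the two conditions over $\kappa$. A maximal torus $\bar S$ of $M_y$ lifts to a maximal torus $S\cong\bar S\times_\kappa k$ of $G$. The group $H^1(\kappa,\bar S)$ is $\ell$-primary and injects into $H^1(k,S)$, so it is zero. By (2), $G$ is quasi-split. A maximal split torus of $M_y$ lifts to a maximal split torus of $G$, whose centralizer is a maximal torus. By smoothness of the model, its centralizer in $M_y$ has no larger dimension. So $M_y$ is quasi-split.
\end{proof}

\section{Torsors on a curve of genus one}

In \S\S2--4, $C$ is a smooth projective geometrically connected curve of genus one over $k$. We put $K=k(C)$ and $n=\ind C$, the gcd of the degrees of its closed points. For a closed point $x$ we write $\OO_x=k(x)[[t_x]]$ for the completed local ring and $K_x$ for its fraction field.

For each positive integer $e$ prime to $n$, choose a zero-cycle $z_e$ on $C$ of degree $m\ne 1$ with $m\equiv 1 \bmod e$. By Riemann--Roch there is a morphism $\phi_e\colon C\to C$ such that
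\begin{equation}\label{phi}
\phi_e(x)+(m-1)x\ \sim\ z_e
\end{equation}
for every point $x$ of $C$ over any extension of $k$. It is finite of degree $(m-1)^2$.

In this section $G$ is semisimple and simply connected. By (B3), a generically trivial $G$-torsor on $C$ is trivial over each $\OO_x$. Once it is trivialized over $K$, it is therefore described by cosets $g_xG(\OO_x)\subseteq G(K_x)$, almost all trivial. To \emph{modify it at $x$ by $g\in G(K_x)$} is to replace $g_x$ by $gg_x$. The same gluing makes sense in families \cite{BeL}.

\begin{lem}\label{join}
Let $\E_0,\E_1,\E_2$ be generically trivial $G$-torsors on $C$. There is a $G$-torsor on $C\times\A^1$, trivial over $\Spec K\times\A^1$, whose fiber at $s=i$ is $\E_i$ for $i=0,1,2$.
\end{lem}

\begin{proof}
By (B3), $\E_i$ is described by elements $\prod_j\exp(v_{i,x,j})$ with $v_{i,x,j}\in\g\otimes K_x$ nilpotent. Choose $p_i\in k[s]$ equal to 1 at $i$ and to 0 at the other two points. Glue with $g_x(s)=\prod_i\prod_j\exp(p_i(s)v_{i,x,j})$.
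\end{proof}

\subsection{Regular torsors}

\begin{defn}
A torsor $\E$ on $C$ under a reductive group $H$ is \emph{regular} if, over $\bar k$, it is induced from a torsor under a maximal torus $T$ for which the line bundles attached to the roots are all nontrivial and of degree zero.
\end{defn}

Such line bundles have no cohomology. So for regular $\E$, evaluation at any geometric point identifies $H^0(C,\ad\E)\otimes\bar k$ with a Cartan subalgebra. For the same reason the map of moduli stacks $\Bun_T\to\Bun_H$ is smooth at these $T$-torsors, and regularity is an open condition. Over $\bar k$, the stack $\Bun_H$ is smooth and its connected components are indexed by the degree in $\pi_1(H)$ \cite{Ho}. Regular torsors are therefore dense in the component of degree zero.

\begin{prop}\label{regular}
Suppose that $k=k_0((\tau))$. Suppose also that, for each prime $\ell\mid n$, the group $G$ becomes quasi-split over an extension of degree prime to $\ell$. Then there is a regular, generically trivial $G$-torsor $\E$ on $C$ such that $H^0(C,\ad\E)\subseteq\g\otimes K$ is centralized by a maximal split torus of $G_K$.
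\end{prop}

\begin{proof}
We use two properties of $k$. First, the Jacobian of $C$ has a $k$-point of infinite order. Second, if $k'/k$ is finite and $C(k')\neq\emptyset$, then $C$ has infinitely many closed points with residue field $k'$. To see the latter, take a function in $K$ that is \'etale at a given $k'$-point. By the implicit function theorem its values on $C(k')$ fill an open subset of $k'$, which contains infinitely many generators of $k'/k$.

Choose $\lambda\colon\Gm\to G_K$ whose centralizer is that of a maximal split torus. Call a generically trivialized torsor $\E$ \emph{adapted} if $\lambda$ extends to a homomorphism $\Gm\to\Aut(\E)$ of group schemes over $C$. We then write $\M$ for its centralizer. Modifying at $x$ by an element of $\M(K_x)$ gives another adapted torsor.

\smallskip
\emph{Step 1: adapted torsors exist.} On the trivial torsor, $\lambda$ extends over almost all $x$. At each remaining $x$, the parabolic subgroup defined by $\lambda$ extends over $\OO_x$ by properness, and it has a Levi subgroup there. Levi subgroups are conjugate over $K_x$, and $\lambda$ is central in one of them. So a $G(K_x)$-conjugate of $\lambda$ extends over $\OO_x$, and we modify accordingly.

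\smallskip
\emph{Step 2: degree zero.} Let $T_0$ be a maximal torus of a Borel subgroup of $G_{\bar k}$. Let $\lambda_0$ be the dominant cocharacter of $T_0$ conjugate to $\lambda$, and let $M_0$ be its centralizer. As $k$ is algebraically closed in $K$, the $*$-action of $\Gal(k)$ fixes $\lambda_0$. The lattice $\Pi=\pi_1(M_0)$ has as a basis the simple coroots outside $M_0$, so $X_*(T_0)\to\Pi$ has an equivariant section. Over $\bar k$ an adapted torsor reduces canonically to $M_0$, and so it has a degree $\delta\in\Pi^{\Gal(k)}$. Put
\[
\Lambda=\sum_{k'}\tr_{k'/k}\Pi^{\Gal(k')},
\]
the sum being over the finite extensions $k'$ such that $C(k')\ne\emptyset$ and $G_{k'}$ is quasi-split. This subgroup has finite index in $\Pi^{\Gal(k)}$.

We can change $\delta$ by any element of $\Lambda$. Indeed, for $k'$ as above, take $x$ with residue field $k'$. The fiber $\M_x$ is a Levi subgroup of the quasi-split group $G_{k'}$. So every element of $\Pi^{\Gal(k')}$ is the class of a cocharacter $\mu$ of $\M_x$. Lift $\mu$ over $\OO_x$ and modify by $\mu(t_x)^{\pm1}$. This changes $\delta$ by $\pm\tr_{k'/k}[\mu]$.

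Next, the order $c$ of $\delta$ modulo $\Lambda$ is prime to $n$. Let $\ell\mid n$, and let $k_1/k$ have degree prime to $\ell$ with $G_{k_1}$ quasi-split. Over $k_1$ we may take $T_0$, $\lambda_0$ and $M_0$ to be rational. Rational cocharacters that are geometrically conjugate are rationally conjugate, so our torsor reduces over $k_1$ to a generically trivial $M_0$-torsor. By properness it reduces further to a Borel subgroup of $M_0$. Thus $\delta$ is the image of the degree of a torsor under the quasi-trivial torus $T_0$. Such a torsor is given by divisors, so
\[
\delta=\sum_y\tr_{k_1(y)/k_1}\mu_y
\]
for finitely many closed points $y$ of $C_{k_1}$ and elements $\mu_y\in\Pi^{\Gal(k_1(y))}$. Taking the trace to $k$ gives $[k_1:k]\,\delta\in\Lambda$, whence $\ell\nmid c$.

Now replace $\lambda$ and the torsor by their pullbacks under $\phi_c$. The new $\lambda$ has the same properties as the old one, $\Lambda$ is unchanged, and $\delta$ is multiplied by a multiple of $c$. After modifications we may therefore assume $\delta=0$.

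\smallskip
\emph{Step 3: regularity for $M_0$.} Let $\mathfrak m'$ be the Lie algebra of the derived group of $\M$. There are infinitely many $x$ such that $G_{k(x)}$ is split. For these, $\M$ is split over $\OO_x$ and $\mathfrak m'(\OO_x)$ is spanned by nilpotent elements $v$. The classes of all the principal parts $t_x^{-1}v$ span $H^1(C,\mathfrak m')$. Indeed, by Serre duality, a linear form killing them is a global section of a vector bundle that vanishes at infinitely many points.

Choose finitely many of them that span, say $t_{x_j}^{-1}v_j$ for $1\le j\le q$. Modifying at $x_j$ by $\exp(s_jt_{x_j}^{-1}v_j)$ gives a family of adapted torsors of degree zero over $\A^q$. Over $\bar k$, its map to the stack of torsors under the adjoint group of $M_0$ is smooth at the origin. So a dense open subset of $\A^q$ parametrizes regular $M_0$-torsors. We pick a $k$-point in it.

\smallskip
\emph{Step 4: regularity for $G$.} Over $\bar k$ the $M_0$-torsor now reduces to a $T_0$-torsor. The degree of the latter lies in the coroot lattice of $M_0$ and is orthogonal to the roots of $M_0$, so it is zero. It remains to make the line bundles $\mathcal L_\alpha$ nontrivial for the roots $\alpha$ outside $M_0$. These satisfy $\langle\alpha,\lambda_0\rangle\ne0$.

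Let $x$ be a closed point, and let $x'$ be its translate by a $k$-point of infinite order of the Jacobian. Then $\mathcal L=\OO(x-x')$ has degree zero and infinite order. Modify at $x$ by $\lambda(t_x)^j$ and at $x'$ by $\lambda(t_{x'})^{-j}$. Each $\mathcal L_\alpha$ is tensored with $\mathcal L^{\pm j\langle\alpha,\lambda_0\rangle}$, so the resulting $G$-torsor $\E$ is regular for all but finitely many $j$. The global sections of $\ad\E$ then lie in the Lie algebra of $\M$, as required.
\end{proof}

\subsection{Deformations of a constant torsor}

\begin{lem}\label{near}
Let $H$ be a reductive $k$-group, and let $\E$ be an $H$-torsor on $C_{k[[s]]}$ whose special fiber comes from a torsor $E_0$ over $k$. Suppose that $\E$ is regular over $k((s))$, and let $\xi$ be a section of $\ad\E$ over $C_{k((s))}$. Then there is $\xi_0\in\ad E_0\otimes k((s))$ such that, for every closed point $x$ of $C$, the restriction of $(\E,\xi)$ to $\Spec k(x)((s))$ is isomorphic to $(E_0,\xi_0)$.
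\end{lem}

\begin{proof}
After twisting $H$ we may assume that $E_0$ is trivial. Let $\mathfrak h$ be the Lie algebra of $H$ and $r$ its absolute rank. Cover $C$ by affine open sets $U$ and $V$, and let $\omega\in\OO(U\cap V)$ span $H^1(C,\OO)$. On the formal completion along $s=0$, the torsor is trivial over $U$ and over $V$, with a transition function $g\equiv1 \bmod s$. We have
\[
\mathfrak h\otimes\OO(U\cap V)=\mathfrak h\otimes\OO(U)+\mathfrak h\otimes\OO(V)+\mathfrak h\,\omega .
\]
Adjusting the trivializations one power of $s$ at a time, we reach $g=\exp(\omega\zeta)$ with $\zeta\in s\,\mathfrak h[[s]]$.

Each element of $\mathfrak h[[s]]$ commuting with $\zeta$ defines a formal section of $\ad\E$, hence an algebraic one. So the centralizer of $\zeta$ in $\mathfrak h((s))$ injects into $H^0(C_{k((s))},\ad\E)$. The first space has dimension at least $r$ and the second has dimension $r$. Hence $\xi$ comes from some $\xi_0\in\mathfrak h((s))$. The formal trivialization over $U$ or $V$ restricts to $\Spec k(x)[[s]]$ and gives the isomorphism.
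\end{proof}

\section{The averaging construction}

In this section $G$ is reductive, and every prime dividing $n$ is inessential for $G$. Let $N$ be the order of the group of automorphisms of the character lattice generated by $W$ and the $*$-action. Let $e$ be the largest divisor of $N$ that is prime to $n$. If $S$ is a maximal torus of a twist $G^E$ over a field $F\supseteq k$, then $N$ kills $H^1(F,S)$. By Lemma \ref{inherit}(1), so does $e$. Write $z_e=\sum n_ix_i$, with degree $m$.

\begin{prop}\label{mean}
Let $F\supseteq k$, and let $(\E,\xi)$ be a regular pair on $C_F$ with $\E$ generically trivial. Its characteristic is a constant $\chi\in\cc(F)$, and there is a $G$-torsor $E$ over $F$ with the following properties.
\begin{enumerate}
\item $G^E$ contains $S_\chi$.
\item $E$ is trivial over $F(C)$.
\item Let $(E',\xi')$ be a regular pair over a field $F'\supseteq F$. If it is isomorphic to $(\E,\xi)$ over each $x_i\times\Spec F'$, then $E_{F'}\cong E'$.
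\end{enumerate}
\end{prop}

\begin{proof}
The characteristic is constant because $C$ is proper and $\cc$ is affine. Put $S=S_\chi$ and consider the obstruction in $H^2(F,S)$ from \S\ref{pairs}. It vanishes at every closed point of $C_F$, so it is killed by $n$. For each $\ell\mid n$ it vanishes over an $\ell$-special closure, by \eqref{kostant}. So it is zero. Fix a pair of characteristic $\chi$ over $F$ and use it to identify such pairs with $S$-torsors. As $S$ is a maximal torus of a twist of $G$, the integer $e$ kills $H^1(F',S)$ for all $F'\supseteq F$.

Let $u\in H^1(C_F,S)$ be the class of $(\E,\xi)$. Define $E$ to be the torsor underlying the pair of class
\[
u(z_e)=\sum_i n_i\cores_{k(x_i)\otimes F/F}(u|_{x_i})\ \in H^1(F,S).
\]
Then (1) is clear. The evaluation of a torsor under a torus on zero-cycles of a proper variety factors through rational equivalence \cite[Prop.~12]{CTS}. Apply this over $F(C)$ to \eqref{phi}, with $x$ the generic point $\eta$. We get
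\[
u(z_e)_{F(C)}=u(\phi_e(\eta))+(m-1)\,u(\eta)=u(\phi_e(\eta)).
\]
So $E_{F(C)}$ is the fiber of $\E$ at $\phi_e(\eta)$. It is trivial because $\phi_e$ is dominant, which proves (2). In (3), let $u'$ be the class of $(E',\xi')$. Then $u(z_e)_{F'}=mu'=u'$.
\end{proof}

We now apply this to a family. Let $\Gt$ be the simply connected cover of the derived group of $G$.

\begin{prop}\label{family}
Suppose that $k=k_0((\tau))$. Let $E_1$ be a $\Gt$-torsor over $k$ that is trivial over $K$. There is a $G$-torsor $E$ over $k(s)$ such that:
\begin{enumerate}
\item $E$ is trivial over $k(s)(C)$;
\item $E$ is trivial over $k((s))$, and is induced by $E_1$ over $k((s-1))$;
\item $\rk_{k((s-2))}G^E\ge\rk_K G$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{join} to three $\Gt$-torsors on $C$: the trivial one, the one coming from $E_1$, and the one given by Proposition \ref{regular}. Let $\E$ be the induced $G$-torsor on $C\times\A^1$. Its fibers near $s=2$ are regular, so the dimension of $H^0(\ad\E)$ is constant there. Hence a regular semisimple section $\xi_2$ of the fiber at $2$ extends to a section $\xi$ over $C_R$, where $R$ is the local ring of $\A^1$ at 2. Its characteristic $\chi$ lies in $\cc(R)$.

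Let $E$ be given by Proposition \ref{mean} for $(\E,\xi)$ over $F=k(s)$. Then (1) holds, and (2) follows from Lemma \ref{near} and Proposition \ref{mean}(3).

The torus $S_{\chi(2)}\times K$ is the centralizer of $\xi_2$ in $G_K$. It contains the center of $G_K$ and the image of a maximal split torus of $\Gt_K$, so its rank over $K$ is $\rk_KG$. As $k$ is algebraically closed in $K$, this is also $\rk_kS_{\chi(2)}$. Since $S_\chi$ is a torus over $R$, it has the same rank over $k((s-2))$. Now (3) follows from Proposition \ref{mean}(1).
\end{proof}

\section{Tits indexes over $k(C)$}

\begin{thm}\label{rank}
Let $G$ be a reductive $k$-group. Let $C$ be a curve of genus one such that every prime dividing $\ind C$ is inessential for $G$. Then $\rk_kG=\rk_{k(C)}G$.
\end{thm}

\begin{proof}
We argue by induction on $\dim G$, for all fields at once. By (B3) we may replace $k$ by $k((\tau))$. Take $E$ as in Proposition \ref{family}, with $E_1$ trivial. Put $H=G^E$, and let $\bar E$ be the induced torsor under the adjoint group of $G$.

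Let $F=\kappa((t))$ be the completion of $k(s)$ at a closed point of $\A^1$. We claim that $\bar E$ extends over $\kappa[[t]]$. Pick $y\in\B(H,F)$. If $\dim M_y=\dim G$, the claim is Lemma \ref{extend}(1). Otherwise $\dim M_y<\dim G$. By Lemma \ref{inherit}, the induction hypothesis applies to $M_y$ and $C_\kappa$. With $F'=\kappa(C)((t))$, facts (B1) and (B2) give
\[
\rk_FH=\rk_\kappa M_y=\rk_{\kappa(C)}M_y=\rk_{F'}H .
\]
The adjoint group of $H$ then also has the same rank over $F$ and $F'$. As $F'$ contains $k(s)(C)$, the torsor $\bar E_{F'}$ is trivial, and the claim follows from Lemma \ref{extend}(2).

By (B4), $\bar E$ comes from $k$, and hence so does $H$. By (B3), $H$ has the same rank over $k((s))$ as over $k((s-2))$. The first of these ranks is $\rk_kG$, and the second is at least $\rk_KG$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a semisimple group over a field $k$ of characteristic zero. Let $C$ be a curve of genus one whose index is divisible by no prime in $S(G)$.
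\begin{enumerate}
\item The groups $G$ and $G_{k(C)}$ have the same Tits index. Equivalently, a twisted flag variety of $G$ that receives a morphism from $C$ has a rational point.
\item If $G$ is simply connected, the map $H^1(k,G)\to H^1(k(C),G)$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
The Tits index is invariant under isogeny. After an extension of $k$, the index of $C$ divides the original one. Both statements therefore reduce to $G$ absolutely simple and simply connected. In type $G_2$ they concern isotropy and isometry of 3-fold Pfister forms. They follow by specializing to a closed point of odd degree and applying Springer's theorem. In the other types the primes dividing $\ind C$ are inessential by Lemma \ref{which}, so (1) is Theorem \ref{rank}.

For (2), it suffices by twisting to show that a torsor $E_1$ which is trivial over $k(C)$ is trivial. By (B3) we may replace $k$ by $k((\tau))$. Take $E$ as in Proposition \ref{family}. At each closed point of $\A^1$, Theorem \ref{rank} applies to the groups $M_y$ of $G^E$, by Lemma \ref{inherit}. As in the previous proof, Lemma \ref{extend}(2) shows that $E$ extends there. By (B4), $E$ comes from a torsor $E_0$ over $k$. This torsor is trivial over $k((s))$ and isomorphic to $E_1$ over $k((s-1))$. By (B3), $E_1\cong E_0$ is trivial.
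\end{proof}

For classical groups, Theorem \ref{rank} and Lemma \ref{which}(2) give the following, since the rank of the isometry group is the Witt index. In the unitary case the hypothesis involves the index of the algebra and not its degree.

\begin{cor}\label{inv}
Let $(A,\sigma)$ be a central simple algebra with an orthogonal, symplectic or unitary involution over $k$. Let $C$ be a curve of genus one whose index is prime to $2\ind A$; for an involution of the first kind this just means that $\ind C$ is odd. If $\sigma$ is anisotropic, it remains anisotropic over $k(C)$.\qed
\end{cor}

\section{Curves on twisted flag varieties}

We produce curves on a twisted flag variety $X$ by the usual technique of smoothing a union of rational curves.

\begin{lem}\label{smooth}
Let $L/k$ be a finite extension with $X(L)\ne\emptyset$. Let $C_0$ be a nodal projective $k$-curve with normalization $\PP^1_L$. Let $\Sigma$ be its reduced singular locus, and suppose that there is a $k$-morphism $\Sigma\to X$. Then every flat projective deformation of $C_0$ over $k[[\epsilon]]$ admits a morphism to $X$.
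\end{lem}

\begin{proof}
We may assume that the preimage $D$ of $\Sigma$ lies in $\A^1_L$, where it has an equation $P=0$. The variety $X_L$ has an open cell isomorphic to $\A^d_L$. Rational points are dense in a reductive group, so some translate of this cell contains the image of $D$. Extend $D\to\A^d_L$ to a polynomial map $f_0\colon\A^1_L\to\A^d_L$, and put $f_w=f_0+Pw$.

For $w$ in a dense open subset of $\A^d_L$, these maps extend to a family of morphisms $\PP^1_L\to X_L$. Differentiating in $w$ gives a generically surjective map $\OO^d\to f_w^*T_X(-D)$. So $H^1(\PP^1_L,f_w^*T_X(-D))=0$. For an $L$-point $w$, the map $f_w$ factors through a $k$-morphism $f\colon C_0\to X$. The sheaf $f^*T_X$ contains the direct image of $f_w^*T_X(-D)$ with finite colength, so $H^1(C_0,f^*T_X)=0$. Hence $f$ lifts to all orders in $\epsilon$, and then over $k[[\epsilon]]$ by Grothendieck's existence theorem.
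\end{proof}

Any prescribed deformations of the nodes of $C_0$ are induced by such a deformation of $C_0$ \cite[\S1]{DM}.

\subsection{Polygons}\label{polygons}

\begin{prop}\label{polygon}
Let $L/k$ be a cyclic extension with $X(L)\neq\emptyset$. There is a curve of genus one over $k((\epsilon))$, of index dividing $[L:k]$, that admits a morphism to $X$.
\end{prop}

\begin{proof}
Glue the points $0$ and $1$ of $\PP^1_L$ by means of a generator of $\Gal(L/k)$. Over $\bar k$, the resulting curve $C_0$ is a cycle of $[L:k]$ lines. Its singular locus is $\Spec L$, which maps to $X$. Smooth the nodes and apply Lemma \ref{smooth}. A smooth $L$-point of $C_0$ lifts to an $L((\epsilon))$-point of the generic fiber.
\end{proof}

Thus Corollary \ref{inv} implies that anisotropy of $(A,\sigma)$ is preserved by cyclic extensions of degree prime to $2\ind A$. With the Feit--Thompson theorem, this recovers the main result of \cite{No} in characteristic zero. For torsors we obtain the following.

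\begin{cor}
Let $G$ be semisimple and simply connected. Let $Y$ be the Severi--Brauer variety of a central simple $k$-algebra $A$ whose exponent $d$ is divisible by no prime in $S(G)$. If $k$ contains the $d$-th roots of unity, then $H^1(k,G)\to H^1(k(Y),G)$ is injective.
\end{cor}

\begin{proof}
By the Merkurjev--Suslin theorem, $A$ is Brauer equivalent to a product of symbol algebras of degree $d$. Apply Proposition \ref{polygon} to their Severi--Brauer varieties in turn. By (B3) and Theorem \ref{main}(2), we obtain a field $F$ that splits $A$ and for which $H^1(k,G)\to H^1(F,G)$ is injective. The field $F(Y)$ contains $k(Y)$ and is purely transcendental over $F$, so the claim follows.
\end{proof}

\subsection{Genus two}

The group below is a degree 3 variant of the one in \cite{Pa}.

\begin{eg}\label{genus2}
Let $\zeta$ be a primitive cube root of unity. Put $Q_0=\QQ_2(\sqrt[3]2)$ and $Q=Q_0(\zeta)$. Let $\rho$ generate $\Gal(Q/\QQ_2(\zeta))$, and let $\iota$ generate $\Gal(Q/Q_0)$. Put $k=\QQ_2((t))$ and $L=k(\zeta)$. The twisted Laurent series ring $D=Q((u;\rho))$, with $u^3=t$, is a division algebra of degree 3 over $L$. Since $\rho\iota\rho=\iota$, it has a unitary involution that extends $\iota$ and fixes $u$.

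Consider the hermitian form $h=\langle1,-2,t\rangle$ over $D$. The extension $Q/Q_0$ is unramified and $2$ has valuation 3 in $Q_0$, so $2$ is not a norm from $Q$. Hence, on nonzero vectors, $\langle1,-2\rangle$ takes nonzero values of even $u$-adic valuation, while $\langle t\rangle$ takes values of odd valuation. So $G=\mathrm{SU}(h)$ is anisotropic, of type $^2\!A_8$.

Let $X$ be its twisted flag variety of type $\{3,6\}$. Over $L$ the group becomes $\mathrm{SL}_3(D)$, so $X(L)\ne\emptyset$. Over $k_1=k(t^{1/3})$ the algebra $D$ splits, and $h$ corresponds to a hermitian form of rank 9 over $k_1(\zeta)$. Its two residue forms are hermitian forms over $\QQ_2(\zeta)$, whose anisotropic parts have rank at most 2. Its Witt index is therefore at least 3, and $X(k_1)\ne\emptyset$.

Embed $\Spec k_1(\zeta)$ in $\PP^1_L$ and pinch it to $\Spec k_1$. Over $\bar k$, the resulting $k$-curve $C_0$ consists of two lines meeting in three points, so it has arithmetic genus two. Its singular point has the local equation $a^2+3b^2=0$ over $k_1$. Choose a deformation with local equation $a^2+3b^2=\epsilon^2$, and let $C$ be the generic fiber. This is a smooth curve of genus two over $k((\epsilon))$. It has the point $(\epsilon,0)$ over the cubic extension $k_1((\epsilon))$, and it has points over the quadratic extension $L((\epsilon))$. So its index is one. By Lemma \ref{smooth} it maps to $X$. Thus $G$ is anisotropic over $k((\epsilon))$ and isotropic over the function field of $C$, and Theorem \ref{main}(1) does not extend to genus two.
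\end{eg}

\end{document}
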